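\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{dsfont}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\sub}{\varrho}
\newcommand{\bbo}{\mathds 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[Unique ergodicity by superadditivity]{Unique ergodicity of substitutions
on compact alphabets by superadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{substitutions, infinite alphabets, unique ergodicity, superadditivity}
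\subjclass[2020]{37B10, 37A25, 47B65}

\begin{abstract}
Ma\~nibo, Rust and Walton proved that a primitive, or just irreducible,
substitution on a compact Hausdorff alphabet is uniquely ergodic whenever its
normalised substitution operator is strongly power convergent. We give a short,
self-contained proof. Sums of a non-negative function along a word are
superadditive, and this gives one lower bound that every invariant measure must
satisfy. Applied to $F$ and to $1-F$, the bound determines the measure. The same
argument characterises unique ergodicity in terms of the substitution operator,
without assuming a natural length function.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}

Over a finite alphabet, every primitive substitution generates a uniquely
ergodic subshift \cite{Michel}. Over a compact alphabet this can fail, as Durand,
Ormes and Petite showed \cite{DOP}. It can fail even when the alphabet has a
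single accumulation point \cite{W}. Ma\~nibo, Rust and Walton \cite{MRW} found a
sufficient condition in terms of the substitution operator $M$, which takes the
place of the substitution matrix, and its spectral radius $r$. Their main theorem
\cite[Thm.~1.1]{MRW} is the primitive case of the following. The irreducible case
is contained in \cite[Thm.~5.22, Cor.~5.23]{MRW}.

\begin{theorem}\label{thm:main}
Let $\sub$ be an irreducible (for instance, primitive) substitution on a compact
Hausdorff alphabet $\A$, and put $T=M/r$. If $T^nf$ converges in $C(\A)$ for
every $f\in C(\A)$, then the subshift $X_\sub$ is uniquely ergodic.
\end{theorem}

The original proof obtains a natural length function from the theory of mean
ergodic operators on Banach lattices, and uses it to pass to a tiling space. It
then applies Frank and Sadun's description of the invariant measures of fusion
tilings \cite{FS}. That description has to be extended to non-metrisable
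alphabets, and recognisability has to be forced by an inverse limit. A suspension
argument leads back to the subshift. Walton has since given a symbolic proof
which does not need recognisability \cite[Appendix]{W}. According to
\cite[Secs.~1--2]{W}, it verifies Oxtoby's criterion, that the time averages of
all continuous functions converge uniformly. (We rely on that account, and have
not seen the appendix itself.)

The proof given here needs only a one-sided inequality. Let $F$ be a continuous
function of $k$ consecutive letters with values in $[0,1]$, and add it up along a
word. Cutting the word into pieces can only lower the total. Hence the windows
that cross a cut can be discarded rather than estimated, and we obtain a lower
bound for $\int F\,\dd\nu$ that is the same for every invariant probability
measure $\nu$. The lower bounds for $F$ and $1-F$ add up to almost $1$, which
leaves room for only one measure.

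No ergodic theorem is used, no time average is shown to converge, and no point of
the subshift is desubstituted. The existence of the length function is proved
along the way in a few lines. Besides basic topology, the only outside facts used
are Gelfand's formula, the Stone--Weierstrass theorem, and the existence of an
invariant measure on a compact dynamical system.

Several ingredients have a history. Treating superwords as letters in order to
pass from letter frequencies to word frequencies is classical for finite
alphabets; see \cite[Thm.~5.7]{BD}. Subadditive functions of words are a standard
tool in the study of unique ergodicity \cite{Lenz}. The approximations in
Eq.~\eqref{eq:sandwich} below are the compact-alphabet form of the increasing
sums of B\'edaride, Hilion and Lustig \cite[Sec.~3.1]{BHL}; compare also
\cite[Sec.~4]{FS}. The two uses of irreducibility in Section~\ref{SEC:operator}
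follow \cite[Thm.~4.26, Prop.~4.27]{MRW}, and are proved here in full. What is
offered as new is the reduction of Theorem~\ref{thm:main} to the single
inequality \eqref{eq:lower}.

Section~\ref{SEC:operator} contains the definitions and two short lemmas, and
Section~\ref{SEC:ergodicity} proves Theorem~\ref{thm:main}.
Section~\ref{SEC:applications} is not needed for that proof. There we recover the
statements of \cite[Thm.~5.22]{MRW} on length functions and tiling flows, and
show that the condition behind our argument is also necessary. We work in one
dimension throughout.

\section{Substitutions and the substitution operator}\label{SEC:operator}

Let $\A$ be a non-empty compact Hausdorff space, and give
$\A^+=\bigsqcup_{n\geq1}\A^n$ the disjoint union topology. We write $|w|$ for the
length of a word $w$. A \emph{substitution} is a continuous map
$\sub\colon\A\to\A^+$. It extends continuously to words by concatenation, and
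$\sub^n(a)$ is called an \emph{$n$-superword}. By compactness, the $n$-superwords
have bounded length for each $n$. As in \cite{MRW}, we assume that
$|\sub(a)|\geq2$ for at least one letter $a$, since otherwise the subshift is
empty.

\begin{definition}
A word is \emph{generated} if it is a subword of a superword, and \emph{legal} if
it lies in the closure of the set of generated words. The \emph{subshift}
$X_\sub$ consists of those $x\in\A^\Z$ whose finite subwords are all legal. It
carries the left shift $\sigma$, and is \emph{uniquely ergodic} if it has exactly
one $\sigma$-invariant probability measure.
\end{definition}

Again as in \cite{MRW}, all measures are regular Borel measures, so they are
determined by the integrals of continuous functions.

\begin{definition}
A closed set $C\subseteq\A$ is a \emph{sub-alphabet} if all letters of $\sub(a)$
lie in $C$ whenever $a\in C$. We call $\sub$ \emph{irreducible} if its only
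sub-alphabets are $\varnothing$ and $\A$. We call it \emph{primitive} if, for
each non-empty open $U\subseteq\A$, there is a $p$ such that every $p$-superword
has a letter in $U$. We call it \emph{growing} if
$\min_{a}|\sub^n(a)|\to\infty$.
\end{definition}

Primitivity implies irreducibility: apply it to the complement of a proper
sub-alphabet.

\begin{lem}\label{lem:growth}
An irreducible substitution is growing.
\end{lem}

\begin{proof}
The closed sets $C_n=\{a\mid|\sub^n(a)|=1\}$ decrease, and their intersection is
a sub-alphabet other than $\A$. It is therefore empty, so some $C_n$ is empty by
compactness. Then $|\sub^{jn}(a)|\geq2^j$ for all $a$ and $j$, and lengths never
decrease under substitution.
\end{proof}

If $\sub$ is growing, the closed sets
$Y_k=\{x\in\A^\Z\mid x_{-k}\cdots x_k\text{ is legal}\}$ are non-empty. They
decrease to $X_\sub$, because subwords of legal words are legal. So $X_\sub$ is
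non-empty and compact, and it has an invariant probability measure by the
Krylov--Bogolyubov theorem \cite[Ch.~10]{EFHN}. Only uniqueness is at issue.

Let $E=C(\A)$ be the space of real continuous functions with the supremum norm,
and let $\bbo$ be the constant function $1$. A \emph{state} is a positive linear
functional $\mu$ on $E$ with $\mu(\bbo)=1$. The \emph{substitution operator}
$M\colon E\to E$ and its powers are given by
\[
(M^nf)(a)=\sum_{b\triangleleft\sub^n(a)}f(b),
\]
where $b$ runs over the letters of $\sub^n(a)$ with multiplicity. In particular,
$(M^n\bbo)(a)=|\sub^n(a)|$, and $\|M^n\|=\|M^n\bbo\|$ by positivity. Gelfand's
formula $r=\inf_{n\geq1}\|M^n\|^{1/n}$ for the spectral radius now shows that
$r\geq1$, and that $T=M/r$ satisfies $\|T^n\bbo\|\geq1$ for all $n$. We call $T$
\emph{strongly power convergent} if $Pf\coloneqq\lim_nT^nf$ exists in $E$ for
every $f\in E$.

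\begin{lem}\label{lem:PF}
Let $\sub$ be irreducible and $T$ strongly power convergent. Then
$\ell\coloneqq P\bbo$ is strictly positive, and there is a state $\mu$ with
$Pf=\mu(f)\ell$ for all $f\in E$.
\end{lem}

\begin{proof}
If $u\in E$ is non-negative and $Mu$ is a multiple of $u$, then the zero set of
$u$ is a sub-alphabet. So $u$ vanishes everywhere or nowhere.

Every $Pf$ is fixed by $T$. Since $\ell\geq0$ and $\|\ell\|\geq1$, it follows
that $\ell$ vanishes nowhere. Now put $\mu(f)=\min_\A(Pf/\ell)$. Then
$Pf-\mu(f)\ell$ is non-negative, is fixed by $T$ and has a zero, so it vanishes
everywhere. Finally, $\mu$ is a state because $P$ is linear and positive.
\end{proof}

\section{Unique ergodicity}\label{SEC:ergodicity}

Let $F\colon\A^k\to[0,1]$ be continuous. For a word $w=w_1\cdots w_N$, put
\[
S_F(w)=\sum_{i=1}^{N-k+1}F(w_i\cdots w_{i+k-1}),
\]
which is $0$ when $N<k$. The function $S_F$ is continuous, non-negative and
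\emph{superadditive}, meaning that $S_F(uv)\geq S_F(u)+S_F(v)$. For a measure
$\nu$ on $X_\sub$, we write $\nu(F)=\int F(x_1\cdots x_k)\,\dd\nu(x)$.

\begin{prop}\label{prop:criterion}
Let $\sub$ be growing, and suppose that there is a state $\mu$ such that, for all
$f\in E$,
\begin{equation}\label{eq:positive}
\mu(f)>0\quad\Longrightarrow\quad M^nf\geq0\ \text{ for some }n.
\end{equation}
Then $X_\sub$ is uniquely ergodic.
\end{prop}

\begin{proof}
Let $\nu$ be an invariant probability measure and let $F$ be as above. Fix $m$,
and consider the functions $g=S_F\circ\sub^m$ and $h=M^m\bbo$ in $E$. We claim
that
\begin{equation}\label{eq:lower}
\nu(F)\geq\mu(g)/\mu(h).
\end{equation}
As $\nu(F)\geq0$, it suffices to show that $\nu(F)\geq t$ whenever
$0<t<\mu(g)/\mu(h)$. By \eqref{eq:positive}, there is an $n$ with
$M^n(g-th)\geq0$. The word $\sub^{m+n}(a)$ is the concatenation of the words
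$\sub^m(b)$ for $b\triangleleft\sub^n(a)$, so superadditivity gives
\[
S_F(\sub^{m+n}(a))\geq(M^ng)(a)\geq t\,(M^nh)(a)=t\,|\sub^{m+n}(a)|
\qquad\text{for all }a\in\A.
\]
Let $L$ be the greatest length of an $(m+n)$-superword. Superwords of lower level
have length at most $L$, and those of higher level are concatenations of
$(m+n)$-superwords. So all but at most $2L$ letters of a generated word $w$ are
covered by disjoint $(m+n)$-superwords lying inside $w$. By superadditivity
again,
\[
S_F(w)\geq t\,(|w|-2L).
\]
Both sides are continuous in $w$, so this holds for all legal words. Taking
$w=x_1\cdots x_N$ with $N\geq k$ and integrating over $x\in X_\sub$, we get
$(N-k+1)\,\nu(F)\geq t\,(N-2L)$. Dividing by $N$ and letting $N\to\infty$ proves
the claim.

Now apply \eqref{eq:lower} to $1-F$ as well. Since
$S_{1-F}\circ\sub^m\geq h-g-(k-1)\bbo$, the two bounds together read
\begin{equation}\label{eq:sandwich}
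\frac{\mu(g)}{\mu(h)}\leq\nu(F)\leq\frac{\mu(g)+k-1}{\mu(h)}.
\end{equation}
Neither bound involves $\nu$, and $\mu(h)\geq\min_a|\sub^m(a)|\to\infty$ as
$m\to\infty$. So all invariant probability measures agree on $F$. By linearity
and invariance, they agree on every continuous function of finitely many
coordinates. Such functions are dense in $C(X_\sub)$ by the Stone--Weierstrass
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:main}}]
By Lemma~\ref{lem:growth}, $\sub$ is growing. Take $\mu$ and $\ell$ from
Lemma~\ref{lem:PF}. If $\mu(f)>0$, then $T^nf$ converges uniformly to the
strictly positive continuous function $\mu(f)\ell$, so $M^nf\geq0$ for large $n$.
Thus Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{remark}\label{rem:formula}
In the setting of Theorem~\ref{thm:main} we have $PM=rP$, so that
$\mu\circ M=r\mu$ and $\mu(M^m\bbo)=r^m$. Hence \eqref{eq:sandwich} also computes
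the invariant measure, with an explicit error: for all $m$,
\[
0\leq\nu(F)-r^{-m}\mu(S_F\circ\sub^m)\leq(k-1)\,r^{-m}.
\]
This holds however slowly $T^n$ converges. \exend
\end{remark}

\section{Applications}\label{SEC:applications}

\subsection{Natural length functions and tiling flows}

A \emph{natural length function} is a non-zero, non-negative eigenfunction of $M$
in $E$. Its eigenvalue is the \emph{inflation factor}. A strictly positive one,
$\ell$, defines the tiling space
\[
\Omega=(X_\sub\times\R)/\!\sim,\qquad(x,s+\ell(x_0))\sim(\sigma x,s),
\]
on which $\R$ acts by translating the second coordinate. We write this action as
$\omega\mapsto\omega+s$.

\begin{coro}\label{cor:flow}
Under the hypotheses of Theorem~\textnormal{\ref{thm:main}}, $\ell=P\bbo$ is a
strictly positive natural length function with inflation factor $r>1$. Every
natural length function is a multiple of $\ell$, and the flow $(\Omega,\R)$ is
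uniquely ergodic.
\end{coro}

\begin{proof}
We know that $\ell>0$ and $M\ell=r\ell$. Also $r^m=\mu(M^m\bbo)\to\infty$, so
$r>1$. Let $u$ be a natural length function with $Mu=\lambda u$. As in the proof
of Lemma~\ref{lem:PF}, $u$ is strictly positive, so $\mu(u)>0$. Applying $\mu$ to
$Mu=\lambda u$ gives $\lambda=r$, and hence $u=Pu=\mu(u)\ell$.

The passage to the flow is standard. We use Oxtoby's theorem: on a uniquely
ergodic compact Hausdorff system, the Birkhoff averages of each continuous
function converge uniformly to its integral \cite[Thm.~10.6]{EFHN}. For
$G\in C(\Omega)$, the function $\widehat G(x)=\int_0^{\ell(x_0)}G([x,s])\,\dd s$
is continuous on $X_\sub$. Let $\omega=[x,s_0]$ with $0\leq s_0<\ell(x_0)$. Given
$\tau>0$, let $N$ be maximal with $\sum_{i=0}^{N-1}\ell(x_i)\leq\tau$. Then
$N\geq\tau/\|\ell\|-1$ and
\[
\Bigl|\int_0^\tau G(\omega+s)\,\dd s-\sum_{i=0}^{N-1}\widehat G(\sigma^ix)\Bigr|
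\leq3\|\ell\|\,\|G\|.
\]
Using this for $G$ and for the constant function $1$, we find that
\[
\frac1\tau\int_0^\tau G(\omega+s)\,\dd s\longrightarrow
\frac{\int\widehat G\,\dd\nu}{\int\ell(x_0)\,\dd\nu(x)}
\qquad\text{as }\tau\to\infty,
\]
uniformly in $\omega$, where $\nu$ is the invariant probability measure on
$X_\sub$. The right-hand side defines an invariant probability measure on
$\Omega$. Integrating the left-hand side against any invariant probability
measure shows that there is no other.
\end{proof}

\subsection{A characterisation of unique ergodicity}

For irreducible $\sub$, Walton \cite[Thm.~1.1]{W} shows that $T$ is strongly
power convergent exactly when $X_\sub$ is uniquely ergodic and a natural length
function exists. He also asks for a characterisation of unique ergodicity alone.
Proposition~\ref{prop:criterion} involves neither $r$ nor $\ell$, and so provides
one.

\begin{theorem}\label{thm:char}
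For a growing substitution, and in particular for an irreducible one, the
following are equivalent:
\begin{enumerate}
\item $X_\sub$ is uniquely ergodic;
\item for each $f\in E$, the ratio $M^nf/M^n\bbo$ converges uniformly to a
constant;
\item some state $\mu$ satisfies \eqref{eq:positive}.
\end{enumerate}
\end{theorem}

\begin{proof}
($2\implies3$): Let $\mu(f)$ be the limiting constant.

($3\implies1$): This is Proposition~\ref{prop:criterion}.

($1\implies2$): We use the usual argument with empirical measures. Let $\nu$ be
the invariant probability measure and put $c=\int f(x_0)\,\dd\nu(x)$. If the
ratio does not converge uniformly to $c$, there are $\epsilon>0$ and superwords
$w^{(j)}$, of lengths $N_j\to\infty$, over whose letters the mean of $f$ differs
from $c$ by at least $\epsilon$. Choose $x^{(j)}\in\A^\Z$ reading $w^{(j)}$ in
positions $0,\ldots,N_j-1$. Let $\nu'$ be a weak-$*$ cluster point of the
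measures
\[
\nu_j=\frac1{N_j}\sum_{i=0}^{N_j-1}\delta_{\sigma^ix^{(j)}}.
\]
Then $\nu'$ is an invariant probability measure on $\A^\Z$, and
$|\int f(x_0)\,\dd\nu'(x)-c|\geq\epsilon$. The closed sets $Y_k$ of
Section~\ref{SEC:operator} satisfy $\nu_j(Y_k)\geq1-2k/N_j$, so $\nu'(Y_k)=1$ for
every $k$. Hence $\nu'(X_\sub)=1$ and $\nu'=\nu$, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:char} does not decide whether a uniquely ergodic irreducible
substitution must have a natural length function, a question also raised in
\cite{W}. \exend
\end{remark}

\end{document}
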